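\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\phi}{\varphi}

\title{Coloring Embeddable Hypergraphs:\\ A Short Proof of a Polynomial Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Heise, Panagiotou, Pikhurko, and Taraz proved that for each $d\ge3$ a $d$-uniform hypergraph on $n$ vertices can be linearly embeddable into $\RR^{2d-3}$ and still have weak chromatic number $\Omega(\log n/\log\log n)$. We give a short proof that treats all $d$ with one construction, needs no induction, and uses no tool beyond Lagrange interpolation. It yields the stronger bound $n^{1/7}/(d-1)$. We also shorten the proof of their upper bound $O(n^{(d-2)/(d-1)})$ for $d$-uniform hypergraphs in $\RR^d$.

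\section{Introduction}

By the Four Color Theorem, a graph that can be drawn in the plane without crossings needs at most four colors, however large it is. Heise, Panagiotou, Pikhurko, and Taraz~\cite{HPPT} showed that no such bound exists for triangles in $\RR^3$, nor for many other dimensions and uniformities. This note gives a simpler proof of their theorem.

We first fix the terminology. A hypergraph is \emph{$k$-uniform} if each of its edges has $k$ vertices. A \emph{weak $c$-coloring} assigns one of $c$ colors to each vertex and leaves no edge monochromatic. The least $c$ for which this is possible is the \emph{weak chromatic number}.

\begin{defi}[Embeddings]\label{def:emb}
A \emph{(linear) embedding} of a hypergraph $H$ into $\RR^d$ is a map $\phi:V(H)\to\RR^d$ that sends the vertices of each edge to affinely independent points and satisfies
\begin{equation}\label{eq:proper}
\conv\phi(e)\cap\conv\phi(f)=\conv\phi(e\cap f)\qquad\text{for all }e,f\in E(H).
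\end{equation}
A \emph{piecewise linear embedding} is obtained by embedding $H$ linearly into any Euclidean space, taking a finite simplicial subdivision $K$ of the resulting complex, and mapping it into $\RR^d$ by an injection $\psi$ that is affine on each simplex of $K$.
\end{defi}

Let $\HH_{d,k}$ be the class of $k$-uniform hypergraphs with a linear embedding into $\RR^d$, and let $\chi_{d,k}(n)$ be the largest weak chromatic number of an $n$-vertex member of $\HH_{d,k}$. Table~\ref{tab:results} compares the main results of \cite[Theorems 18, 21, and 22]{HPPT} with those proved here. The lower bound becomes polynomial. For these parameters, this answers the question raised in \cite[Section 4]{HPPT} of whether the gap between logarithmic and polynomial growth can be narrowed substantially.

\begin{table}[htbp]
\centering
\begin{tabular}{lcc}
\toprule
 & In \cite{HPPT} & In this note\\
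\midrule
Lower bound on $\chi_{2d-3,d}(n)$ & $\dfrac{\log n}{2\log\log n}-\dfrac{d-1}{2}$ & $\dfrac{n^{1/7}}{d-1}$ \ $\langle\ref{thm:lower}\rangle$\\[3mm]
Upper bound on $\chi_{d,d}(n)$ & $O\big(n^{(d-2)/(d-1)}\big)$ & the same \ $\langle\ref{thm:upper}\rangle$\\
\bottomrule
\end{tabular}
\caption{Bounds for $d\ge3$, with theorem numbers in chevrons. The lower bounds also apply to $\chi_{2d-2,d}(n)$.}
\label{tab:results}
\end{table}

The lower bound in \cite{HPPT} comes from two recursive constructions on the moment curve, one for $d=3$ and one for raising $d$. Their embeddability is checked by means of Shephard's description of the faces of cyclic polytopes, a classification of the positions of two triangles, and several tables of subcases. Later, Lee and Nevo~\cite{LN} used the interlacing criterion for the moment curve to show that $\chi_{d,k}(n)$ is unbounded whenever $3\le k\le d$. Their recursively defined hypergraphs have doubly exponential size and so give a bound of order $\log\log n$. Dobbins and Lee~\cite{DL} proved unboundedness for $k=d+1\ge5$ from the density Hales--Jewett theorem. These two papers cover more pairs $(d,k)$, but neither recovers the growth rate of \cite{HPPT}, and we know of no earlier polynomial lower bound.

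Our construction places one copy of a fixed cluster of points at each site of a planar grid. An edge consists of $d-1$ points of one cluster and one point of another. The $d-1$ points prescribe the slope of the line through the two sites, and this keeps the edges that leave a cluster apart.

Several ingredients have precedents. The closest we know is due to Tomon~\cite[Section 3]{Tomon}, whose triangle-free box graphs also live on a grid times a set of labels, with the labels prescribing a grid direction. He bounds independent sets by discarding the last point on each line, as we do; this device is familiar from forbidden patterns in matrices~\cite{FH}. Grid configurations also force large chromatic number in work of Davies~\cite{Davies} and of Suk and Tomon~\cite{ST}. Reading hyperplanes as polynomials is the classical way to handle the moment curve. For the upper bound we keep the strategy of \cite{HPPT}, whose edge count goes back to Dey and Pach~\cite{DP}, and only replace an induction over links by a single slice.

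Section~\ref{sec:embed} contains one geometric lemma for each bound, and Section~\ref{sec:weak} derives the bounds. The entire proof of the lower bound consists of Lemma~\ref{lem:cluster} and Theorem~\ref{thm:lower}.

\section{Embeddability}\label{sec:embed}

We begin with the restriction that an embedding places on degrees.

\begin{lem}\label{lem:degree}
Let $d\ge3$, and let $H$ be a $d$-uniform hypergraph on $n$ vertices with a piecewise linear embedding into $\RR^d$. Then each vertex lies in at most $6n^{d-2}/(d-1)!$ edges.
\end{lem}

\begin{proof}
Let $S$ be a $(d-2)$-subset of an edge, and let $G_S$ be the graph formed by the pairs $e\setminus S$ with $S\subseteq e\in E(H)$. We claim that $G_S$ is planar.

Consider a $(d-3)$-simplex $\tau$ of any $(d-1)$-dimensional geometric complex. Take a small sphere centered at a relative interior point of $\tau$, inside the orthogonal complement of $\tau$ at that point. It meets each $(d-2)$-simplex containing $\tau$ in a point, meets each $(d-1)$-simplex containing $\tau$ in an arc, and misses all other simplices. So it cuts out a crossing-free drawing of the link of $\tau$.

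With $K$ and $\psi$ as in Definition~\ref{def:emb}, choose a $(d-3)$-simplex $\tau\in K$ inside the simplex spanned by $S$. Using the same sphere before and after subdividing shows that $G_S$ is homeomorphic to the link of $\tau$ in $K$. In the isomorphic complex $\psi(K)$ in $\RR^d$, this link is drawn on a $2$-sphere. Thus $G_S$ is planar and has at most $3n$ edges. Summing over the sets $S$ that contain a vertex $v$ gives $\binom{d-1}{2}\deg(v)\le 3n\binom{n-1}{d-3}$, and the bound follows.
\end{proof}

Next we describe the cluster for the lower bound. Fix $d\ge3$ and $m\ge2$, and call the elements of $L=\{0,\dots,m-1\}$ \emph{labels}. For a large real number $R$ put
\[
q_t=\big(R^t,\ mtR^t,\ t,\ t^2,\ \dots,\ t^{2d-5}\big)\in\RR^{2d-3}\qquad(t\in L).
\]
Any $2d-4$ or fewer of these points are affinely independent, by Vandermonde's determinant. Write $u_s=(1,s,0,\dots,0)$. If $A\subseteq L$ has $a<b$ as its two largest elements, its \emph{slope} is $s(A)=mb+a$. The slope determines $a$ and $b$, and $0<s(A)<m^2$.

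We denote the linear part of an affine function $F:\RR^{2d-3}\to\RR$ by $\vec F$. For $A,B\subseteq L$, we say that $F$ \emph{separates $A$ from $B$} if $F(q_t)\le0$ for $t\in A$ and $F(q_t)\ge0$ for $t\in B$, with equality for at most $2d-4$ labels of $A\cup B$.

\begin{lem}\label{lem:cluster}
If $R$ is large enough, the following holds for every set $A$ of $d-1$ labels.
\begin{itemize}
\item[a)] For each label $z$, some $F$ separates $A$ from $\{z\}$ and has $\vec F(u_s)<0$ for all $s$.
\item[b)] For each set $B$ of $d-1$ labels with $|A\cap B|\le1$ and $s(A)<s(B)$, some $F$ separates $A$ from $B$ and has $\vec F(u_{s(A)})<0<\vec F(u_{s(B)})$.
\end{itemize}
\end{lem}

\begin{proof}
a) Let $\ell$ be the tangent to the strictly convex function $t\mapsto R^t$ at $t=z$, and take $F(x)=\ell(x_3)-x_1$.

b) Let $a<b$ be the two largest elements of $A$, and $a'<b'$ those of $B$. Put $\sigma=s(A)+\frac12$, so that $mt-\sigma$ is negative for labels $t\le b$ and positive for labels $t>b$. Let $Z$ be a set of $2d-4$ labels. By Lagrange interpolation, we can subtract from $x_2-\sigma x_1$ an affine function of $x_3,\dots,x_{2d-3}$ to obtain a function $F$ with
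\begin{equation}\label{eq:lagrange}
F(q_t)=(mt-\sigma)R^t-\sum_{z\in Z}(mz-\sigma)R^z\prod_{y\in Z\setminus\{z\}}\frac{t-y}{z-y}.
\end{equation}
Then $\vec F(u_s)=s-\sigma$ has the required signs, and $F(q_t)=0$ for $t\in Z$. For $t\notin Z$ and large $R$, the highest power of $R$ in \eqref{eq:lagrange} decides the sign of $F(q_t)$. It remains to choose $Z$ inside $A\cup B$, which has $2d-3$ or $2d-2$ elements.

If $b<b'$, let $Z$ consist of the $2d-4$ smallest elements of $A\cup B$. Each of the one or two remaining elements $t$ is at least $b$, and $F(q_t)$ has the sign of $mt-\sigma$. If $t>b$, then $t\in B\setminus A$ and $F(q_t)>0$. If $t=b$, then both $b$ and $b'$ remain, so $A$ and $B$ are disjoint; thus $t\in A\setminus B$ and $F(q_t)<0$.

Otherwise $a<a'<b=b'$, so $a'\in B\setminus A$ and $|A\cup B|=2d-3$. Let $Z=(A\cup B)\setminus\{a'\}$. For $t=a'$ the term with $z=b$ dominates. Here $mb-\sigma<0$, and the product is positive because every $y\in Z\setminus\{b\}$ is less than $a'$. Hence $F(q_{a'})>0$.
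\end{proof}

\section{Bounds on the weak chromatic number}\label{sec:weak}

The upper bound now follows just as in \cite{HPPT}.

\begin{thm}[{\cite[Theorem 18]{HPPT}}]\label{thm:upper}
For $d\ge3$,
\[
\chi_{d,d}(n)\le\left\lceil\left(\frac{6\mathrm ed}{(d-1)!}\right)^{\frac1{d-1}}n^{\frac{d-2}{d-1}}\right\rceil,
\]
and the same bound is valid if piecewise linear embeddings are allowed.
\end{thm}

\begin{proof}
The Lov\'asz Local Lemma \cite[Corollary 5.1.2]{AS} says that finitely many events can all be avoided if each has probability at most $p$, each is mutually independent of all but at most $D$ others, and $\mathrm ep(D+1)\le1$. Let $c$ be the claimed bound, and color the vertices independently and uniformly with $c$ colors. An edge is monochromatic with probability $p=c^{1-d}$. By Lemma~\ref{lem:degree} it meets at most $6dn^{d-2}/(d-1)!\le 1/(\mathrm ep)$ edges, itself included. So a weak $c$-coloring exists.
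\end{proof}

We come to the main result.

\begin{thm}\label{thm:lower}
For all $d\ge3$ and $n\ge1$,
\[
\chi_{2d-3,d}(n)>\frac{n^{1/7}}{d-1}.
\]
\end{thm}

\begin{proof}
Let $c$ be a positive integer and $m=(d-1)c$. We construct a hypergraph $H\in\HH_{2d-3,d}$ that has $m^7$ vertices and no weak $c$-coloring.

Call the points of the grid $\Gamma=\{1,\dots,m^2\}\times\{1,\dots,m^4\}$ \emph{sites}, and let $V(H)=\Gamma\times L$. For each set $A$ of $d-1$ labels, with second largest element $a$, and all sites $v,w$ such that $w-v$ is a positive multiple of $(1,s(A))$, let
\[
(\{v\}\times A)\cup\{(w,a)\}
\]
be an edge of $H$. We call $\{v\}\times A$ its \emph{base} and $(w,a)$ its \emph{tip}.

\medskip\noindent\emph{Coloring.}
Suppose that $I\subseteq V(H)$ contains no edge. For each pair of labels $a<b$ and each line of slope $s=mb+a$, mark the rightmost vertex $(w,a)\in I$ with $w$ on that line, if there is one. Since $|y-sx|<m^4$ for all $(x,y)\in\Gamma$, fewer than $2m^4$ lines of slope $s$ meet $\Gamma$. So at most $\binom m2\cdot2m^4<m^6$ vertices are marked.

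Any $d-1$ unmarked vertices of $I$ at one site would form a base, and the vertex marked further along the corresponding line would be a tip for it. Hence each of the $m^6$ sites carries at most $d-2$ unmarked vertices of $I$. It follows that $|I|<(d-1)m^6=m^7/c$, so $c$ such sets cannot cover $V(H)$.

\medskip\noindent\emph{Embedding.}
Fix $R$, and fix one function $F$ for each of the finitely many instances of Lemma~\ref{lem:cluster}. Regard $\Gamma$ as lying in the plane of the first two coordinates of $\RR^{2d-3}$. Move each site $v$ to a nearby point $p_v\in\RR^{2d-3}$ so that:
\begin{itemize}
\item[(i)] any four of the points $p_v$ are affinely independent;
\item[(ii)] for distinct sites $v,w,w'$ and any set $Z$ of at most $2d-4$ labels, the vectors $p_w-p_v$ and $p_{w'}-p_v$ are linearly independent modulo the span of $\{q_y-q_z:y,z\in Z\}$;
\item[(iii)] for each of the fixed functions $F$, the number $\vec F(p_w-p_v)$ has the sign of $\vec F(w-v)$ whenever the latter is nonzero.
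\end{itemize}
A generic choice satisfies (i) and (ii), as the span in (ii) has codimension at least two. Any sufficiently small move satisfies (iii). Now put
\[
\phi(v,t)=Mp_v+q_t .
\]
We check Definition~\ref{def:emb} for a given pair of edges $e,f$ and all large $M$. This suffices because there are finitely many pairs.

\smallskip
\emph{Case 1: $e$ and $f$ have no site in common.} If $e$ has sites $v,w$, then $M^{-1}\conv\phi(e)$ converges to the segment $[p_v,p_w]$ as $M\to\infty$, and similarly for $f$. The two segments are disjoint by (i). So the two convex hulls are disjoint for large $M$.

\smallskip
\emph{Case 2: $e$ and $f$ have both sites in common.} Both bases lie at the left site $v$ and have the same slope. Hence they share their two largest labels $a<b$, and both edges have the same tip $(w,a)$. The bases together have at most $2d-4$ vertices, whose images are affinely independent. Since $\phi(w,a)-\phi(v,a)=M(p_w-p_v)$, the image of the tip is outside their affine hull by (ii). So $e\cup f$ is mapped to affinely independent points, which gives \eqref{eq:proper}. For $e=f$ this is also the first requirement of Definition~\ref{def:emb}.

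\smallskip
\emph{Case 3: $e$ and $f$ have exactly one site $v$ in common.} Let $A$ and $B$ be their sets of labels at $v$, and let $w$ and $w'$ be their other sites. After exchanging $e$ and $f$ if necessary, some affine function $F$ separates $A$ from $B$ and satisfies
\begin{equation}\label{eq:far}
\vec F(p_w-p_v)<0<\vec F(p_{w'}-p_v).
\end{equation}
Indeed, if $|A\cup B|\le2d-4$, then (ii) provides such a function with $F(q_t)=0$ for all $t\in A\cup B$. Otherwise $|A\cup B|\ge3$, so we may assume that $e$ has its base at $v$. If $f$ has its tip there, then $w'-v$ is a negative multiple of some $u_s$, and we use Lemma~\ref{lem:cluster}a) and (iii). If $f$ has its base there, then $|A\cap B|\le1$, so $s(A)\ne s(B)$, and we use Lemma~\ref{lem:cluster}b) and (iii).

Let $G(x)=F(x-Mp_v)$. Its value at $\phi(v,t)$ is $F(q_t)$. Its value at $\phi(w,t)$ is $M\vec F(p_w-p_v)+F(q_t)$, which is negative for large $M$ by \eqref{eq:far}. Likewise its value at $\phi(w',t)$ is positive. Thus $G\le0$ on $\phi(e)$ and $G\ge0$ on $\phi(f)$. If a convex combination of $\phi(e)$ equals a convex combination of $\phi(f)$, both can therefore use only vertices at which $G$ vanishes. There are at most $2d-4$ of these, all at the site $v$, so their images are affinely independent. Hence the two combinations coincide and are supported on $e\cap f$. This proves \eqref{eq:proper}.

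\medskip
So $H\in\HH_{2d-3,d}$. By adding isolated vertices we get $\chi_{2d-3,d}(n)>c$ for all $n\ge m^7$. For $c=\chi_{2d-3,d}(n)$ we must therefore have $n<((d-1)c)^7$.
\end{proof}

Theorem~\ref{thm:lower} clearly gives $\chi_{2d-3,d}(n)=\Omega(\log n/\log\log n)$. It also contains the explicit inequality of \cite{HPPT}, uniformly in $d$. We use natural logarithms, for which that inequality is false at $n=3$, so we start at $n=4$.

\begin{cor}[{\cite[Theorems 21 and 22]{HPPT}}]
For $d\ge3$ and $n\ge\max\{d,4\}$,
\[
\chi_{2d-3,d}(n)\ge\frac{\log n}{2\log\log n}-\frac{d-1}2 .
\]
\end{cor}

\begin{proof}
Put $c=\chi_{2d-3,d}(n)\ge2$ and $r=2c+d-1\ge6$. We need $\log n/\log\log n\le r$. For $4\le n\le15$ the left side is less than $5$, and from $n=16$ on it is increasing. By Theorem~\ref{thm:lower},
\[
n<((d-1)c)^7\le(r^2/8)^7\le r^r,
\]
where the last step uses $r^{14-r}\le6^8<8^7$. So for $n\ge16$ the left side is at most $r\log r/\log(r\log r)\le r$.
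\end{proof}

\section{Conclusions and open questions}

For triangles in $\RR^3$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\[
\tfrac12\,n^{1/7}<\chi_{3,3}(n)\le\big\lceil3\sqrt{\mathrm en}\,\big\rceil .
\]
The growth is thus polynomial, but the correct exponent remains open. We chose the grid for ease of counting and see no reason to expect $1/7$ to be optimal.

Our clusters carry all $(d-1)$-sets of labels as bases, and this is where the dimension $2d-3$ is used. By \cite{LN}, the function $\chi_{d,d}(n)$ is unbounded for every $d\ge3$. Does it also grow polynomially when $d\ge4$?

\end{document}
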